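\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Of}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\begin{document}
\sloppy

\title[Automorphism orbits on affine toric varieties]
{A short proof of the Arzhantsev--Bazhov theorem \\ on automorphism orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Arzhantsev and Bazhov, the orbits of the connected automorphism group
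of an affine toric variety are its Luna strata, and they are distinguished by subgroups
of the divisor class group. We give a short self-contained proof. Orbits are separated
by the ascending chain condition in the class group, and one explicit triangular
automorphism takes a given point to a base point of its stratum.
\end{abstract}

\maketitle

\section*{Introduction}

An affine toric variety $X$ consists of finitely many orbits of the acting torus $T$, and
automorphisms of $X$ may carry points of one such orbit to another. Arzhantsev and
Bazhov~\cite[Theorem~5.1]{AB} determined when this happens for the connected component
$\Aut(X)^0$. The orbit of a point $x$ is its Luna stratum, and it is determined by the
group $\Cl_x(X)$ of divisor classes that are trivial near $x$. This group is generated by
the classes of the $T$-invariant prime divisors missing $x$. The purpose of this note
is to give a simpler proof of the whole statement (Theorem~\ref{tmain}).

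The proof in~\cite{AB} joins torus orbits by chains of root subgroups. For this it needs
the analysis of orbits of root subgroups from~\cite{AKZ}, the combinatorial lemmas that
Bazhov~\cite{Ba} developed for complete toric varieties, and a convexity criterion for an
orbit of a quasitorus to be closed. To separate orbits, one studies divisors on the
product of $X$ with a rational curve and shows that $\Aut(X)^0$ acts trivially on $\Cl(X)$.
The link with Luna strata comes from the description of isotropy groups in the general
theory of Cox rings~\cite{ADHL}.

Later the orbits were described through tangent spaces in~\cite{Sh}, and through
homogeneous locally nilpotent derivations, for horospherical varieties, in~\cite{BGS}.
Kikteva~\cite{Ki} identified $\Aut(X)^0$ with the kernel of the action on $\Cl(X)$ for
non-degenerate $X$. Chernov and Rolgin~\cite{CR} proved that $\Aut(X)^0$ acts trivially on
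$\Cl(X)$ for every normal variety. They also extended the orbit criterion to affine toroidal
spherical varieties, with the toric theorem as an input. Arzhantsev and
Shakhmatov~\cite[Appendix]{AS} give short proofs of the main facts on root subgroups in
terms of Cox rings.

Our proof uses only textbook facts on toric divisors and affine quotients, which are stated
where they are needed. There are three simplifications. First, we do not determine the
action of $\Aut(X)^0$ on $\Cl(X)$. The group $\Cl_x(X)$ can only grow when $x$ moves in a
small neighbourhood, and an automorphism of a finitely generated abelian group never maps a
subgroup onto a larger one. Second, one look at the stalk of a divisorial sheaf shows that
the invariant prime divisors missing $x$ generate $\Cl_x(X)$ already as a monoid. This
replaces two separate propositions of~\cite{AB} and the convexity criterion. Third, a single
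formula replaces the chains of root subgroups, so neither Demazure roots nor intermediate
torus orbits have to be considered.

Several ingredients are borrowed. Finding invariant representatives of a class by means of
semiinvariant sections is an idea of~\cite[Proposition~2.1]{AB}. Automorphisms that add a
monomial to a total coordinate go back to Cox~\cite[Section~4]{Cox}, and we claim no novelty
for working in these coordinates; see also~\cite{AS,Ki}. It is Bazhov's observation~\cite{Ba}
that a point can be moved off an invariant prime divisor whose class is a sum of classes of
invariant prime divisors missing the point. The torus orbit containing our base point also
appears in his description of orbit closures.

Section~\ref{sec1} treats families of automorphisms of a normal variety. In
Section~\ref{sec2} we compute $\Cl_x(X)$ in the affine toric case, and in Section~\ref{sec3}
we find the Luna strata. The theorem is stated and proved in Section~\ref{sec4}, which ends
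with an example.

\section{Families of automorphisms and divisor classes}
\label{sec1}

The ground field $\KK$ is algebraically closed of characteristic zero. Let $X$ be an
irreducible normal variety. Automorphisms $\phi_b$ of $X$, indexed by the points of a
variety $B$, form an {\it algebraic family} if $(b,x)\mapsto\phi_b(x)$ is a morphism
$B\times X\to X$. We adopt the convention of~\cite[Definition~1.2]{AB}.

\begin{definition} \label{defaut}
An automorphism $\phi$ belongs to the {\it connected component} $\Aut(X)^0$ if some
algebraic family over an irreducible rational curve contains both $\phi$ and $\id_X$.
\end{definition}

After normalizing, shrinking and reparametrizing, one may take for $B$ an open subset of
$\Aff^1$ with $\phi_0=\id_X$ and $\phi_1=\phi$. Two such families can be composed over the
intersection of their bases, and $\phi^{-1}\phi_{1-b}$ joins $\id_X$ to $\phi^{-1}$. Thus
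$\Aut(X)^0$ is a group.

For $x\in X$, let $\Cl_x(X)$ be the subgroup of the divisor class group $\Cl(X)$ formed by
the classes of Weil divisors that are principal in a neighbourhood of $x$. Subtracting a
principal divisor, we see that these are exactly the classes of divisors whose support
misses $x$. An automorphism $\phi$ of $X$ induces the automorphism $[D]\mapsto[\phi(D)]$
of $\Cl(X)$, which maps $\Cl_x(X)$ onto $\Cl_{\phi(x)}(X)$.

\begin{proposition} \label{prconst}
Suppose that $\Cl(X)$ is finitely generated. Let $x\in X$ and let $\{\phi_b\}_{b\in B}$ be an
algebraic family with a connected base. Then the subgroup $A_b:=\Cl_{\phi_b(x)}(X)$ does
not depend on $b$.
\end{proposition}

\begin{proof}
Fix $c\in B$. Choose finitely many divisors whose supports miss $\phi_c(x)$ and whose classes
generate $A_c$. For all $b$ in a neighbourhood of $c$ these supports miss $\phi_b(x)$ as well,
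so $A_c\subseteq A_b$. Moreover, $A_b=\alpha(A_c)$, where $\alpha$ is the automorphism of
$\Cl(X)$ induced by $\phi_b\phi_c^{-1}$. A strict inclusion would give an infinite chain
$$
A_c\subsetneq\alpha(A_c)\subsetneq\alpha^2(A_c)\subsetneq\ldots
$$
in a finitely generated abelian group, which is impossible. Hence $b\mapsto A_b$ is locally
constant, and therefore constant.
\end{proof}

\section{Affine toric varieties and invariant divisors}
\label{sec2}

From now on $X$ is a normal affine toric variety with acting torus $T$. Let $M$ be the
character lattice of $T$ and $\chi^u$ be the rational function on $X$ given by $u\in M$.
Denote by $D_1,\ldots,D_m$ the $T$-invariant prime divisors, by $p_1,\ldots,p_m$ the primitive
vectors on the corresponding rays of the cone of $X$, and put $w_i:=[D_i]\in\Cl(X)$.
We need two standard facts; see \cite[Proposition~4.1.2, Theorem~4.1.3, Proposition~4.3.2]{CLS}.

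\begin{enumerate}
\item[(T1)]
The classes $w_1,\ldots,w_m$ generate $\Cl(X)$. The invariant principal divisors are the
divisors $\dv(\chi^u)=\sum_i\langle p_i,u\rangle D_i$ with $u\in M$.
\item[(T2)]
For an invariant divisor $D$, the space of global sections of $\Of_X(D)$ is spanned by the
characters $\chi^u$ with $D+\dv(\chi^u)\ge 0$.
\end{enumerate}

Given $x\in X$, put $I(x):=\{i \, ; \, x\notin D_i\}$. This set depends only on the orbit
$T\cdot x$. It defines a submonoid and a subgroup of $\Cl(X)$:
$$
\Gamma(T\cdot x):=\sum_{i\in I(x)}\ZZ_{\ge 0}\,w_i, \qquad
G(T\cdot x):=\sum_{i\in I(x)}\ZZ\,w_i.
$$

\begin{proposition} \label{prmon}
For every $x\in X$ we have $\Gamma(T\cdot x)=G(T\cdot x)=\Cl_x(X)$.
\end{proposition}

\begin{proof}
Clearly, $\Gamma(T\cdot x)\subseteq G(T\cdot x)\subseteq\Cl_x(X)$. By (T1), a class in
$\Cl_x(X)$ has an invariant representative $D$. Near $x$ we have $D=\dv(f)$ for a rational
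function $f$, so the stalk of $\Of_X(D)$ at $x$ is $f^{-1}\Of_{X,x}$. Since $X$ is affine,
this stalk is generated by global sections. By (T2), the functions $f\chi^u$ with
$D+\dv(\chi^u)\ge 0$ thus generate the unit ideal of $\Of_{X,x}$, and one of them does not
vanish at $x$. For this $u$ the divisor $D+\dv(\chi^u)$ is effective, invariant, and zero
near $x$. Hence $[D]\in\Gamma(T\cdot x)$.
\end{proof}

\section{Total coordinates and Luna strata}
\label{sec3}

Assume first that $X$ is {\it non-degenerate}, i.e., its invertible regular functions are
constant. We recall the construction of Cox~\cite{Cox}; see also~\cite[Chapter~5]{CLS}.
The quasitorus $H:=\Spec\KK[\Cl(X)]$ has character group $\Cl(X)$ and acts on
$\overline{X}:=\KK^m$ by
$$
h\cdot(y_1,\ldots,y_m)=(w_1(h)y_1,\ldots,w_m(h)y_m).
$$
The opposite choice of signs for the weights gives the same orbits and stabilizers.
By (T1) and (T2), the rule $\chi^u\mapsto\prod_i y_i^{\langle p_i,u\rangle}$ identifies
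$\KK[X]$ with the algebra of invariants $\KK[\overline{X}]^H$. The resulting quotient
morphism $\pi\colon\overline{X}\to X$ is the {\it canonical quotient presentation} of $X$.
Like any quotient of an affine variety by a reductive group, it has the following
property; see~\cite[Section~4]{PV}.

\begin{enumerate}
\item[(Q)]
The image of a closed $H$-invariant subset is closed. Over each point of $X$ there is exactly
one closed $H$-orbit, and it lies in the closure of every orbit in that fibre.
\end{enumerate}

A point of the closed orbit in $\pi^{-1}(x)$ will be called a {\it closed lift} of $x$.
Since $H$ is commutative, the stratification of Luna~\cite{Lu} takes the following form.

\begin{definition}
Two points of $X$ belong to one {\it Luna stratum} if their closed lifts have the same
stabilizer in $H$.
\end{definition}

An arbitrary affine toric variety splits as $X=X_0\times T_2$, where $T=T_1\times T_2$ and
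$X_0$ is a non-degenerate affine toric variety with acting torus $T_1$. As in~\cite{AB}, the
Luna strata of $X$ are the products of the strata of $X_0$ with $T_2$. The divisors $D_i$ are
the products of the invariant prime divisors of $X_0$ with $T_2$. So (T1) identifies $\Cl(X)$
with $\Cl(X_0)$ in such a way that
\begin{equation} \label{eqred}
G(T\cdot(x_0,t))=G(T_1\cdot x_0) \quad \text{for all} \quad x_0\in X_0, \ t\in T_2.
\end{equation}

\begin{lemma} \label{lemlift}
Let $X$ be non-degenerate and $v$ be a closed lift of $x\in X$. Then $v_i\ne 0$ if and only
if $i\in I(x)$.
\end{lemma}

\begin{proof}
Let $W_i\subseteq\overline{X}$ be the hyperplane $y_i=0$. The closed subsets $\pi(W_i)$ and
$D_i$ coincide, because the ideal of each is spanned by the characters $\chi^u\in\KK[X]$
with $\langle p_i,u\rangle>0$. So $x\in D_i$ if and only if $W_i$ meets $\pi^{-1}(x)$.
As $W_i$ is closed and invariant, by (Q) this means that $v\in W_i$.
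\end{proof}

\begin{proposition} \label{prluna}
The Luna strata of an affine toric variety $X$ are the non-empty fibres of the map
$x\mapsto G(T\cdot x)$.
\end{proposition}

\begin{proof}
In view of~\eqref{eqred}, it suffices to treat non-degenerate $X$. By Lemma~\ref{lemlift}, the
stabilizer of a closed lift of $x$ is given by the equations $w_i(h)=1$, $i\in I(x)$. So it is
the annihilator of $G(T\cdot x)$ in $H$. In characteristic zero, a subgroup of the character
group of a quasitorus is determined by its annihilator.
\end{proof}

\section{The orbit theorem}
\label{sec4}

\begin{theorem}[Arzhantsev--Bazhov] \label{tmain}
For any two points $x,x'$ of an affine toric variety $X$, each of the following statements
implies the others.
\begin{enumerate}
\item
$\Aut(X)^0\cdot x=\Aut(X)^0\cdot x'$.
\item
$G(T\cdot x)=G(T\cdot x')$.
\item
$\Cl_x(X)=\Cl_{x'}(X)$.
\item
One Luna stratum of $X$ contains both $x$ and $x'$.
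\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{prconst}, \ref{prmon} and~\ref{prluna} give $1\Rightarrow 3$,
$2\Leftrightarrow 3$ and $2\Leftrightarrow 4$, respectively. Let us prove $2\Rightarrow 1$.

Write $X=X_0\times T_2$ as above. Algebraic families on $X_0$ extend to $X$, and the
translation by $(t_k)\in T_2\cong(\KK^{\times})^r$ is joined to $\id_X$ by the translations
by $(1-s+st_k)$, where $s$ runs through an open subset of $\Aff^1$. So by~\eqref{eqred} we
may suppose that $X=X_0$.

Put $A:=G(T\cdot x)$, $I:=I(x)$ and $J:=\{j \, ; \, w_j\in A\}$, so that $I\subseteq J$.
Let $e_A\in\overline{X}$ be the vector whose $j$th coordinate is $1$ for $j\in J$ and $0$
otherwise. The point $\pi(e_A)$ depends only on $A$. Hence it is enough to move $x$ to this
point by an element of $\Aut(X)^0$.

Let $v$ be a closed lift of $x$. By Lemma~\ref{lemlift}, its non-zero coordinates are the
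$v_i$ with $i\in I$. By Proposition~\ref{prmon}, for each $j\in J\setminus I$ we can write
$w_j=\sum_{i\in I}a_{ji}w_i$ with integers $a_{ji}\ge 0$. For $s\in\KK$ define a polynomial
map $\psi_s\colon\overline{X}\to\overline{X}$ by
\begin{equation} \label{eqpsi}
\psi_s(y)_j=
\begin{cases}
(1-s+s/v_j)\,y_j, & j\in I,\\[3pt]
y_j+s\prod_{i\in I}(y_i/v_i)^{a_{ji}}, & j\in J\setminus I,\\[3pt]
y_j, & j\notin J,
\end{cases}
\end{equation}
where an empty product equals $1$. Then $\psi_0=\id$ and $\psi_1(v)=e_A$.

The $j$th line of~\eqref{eqpsi} has weight $w_j$, so $\psi_s$ commutes with $H$. Let
$B\subseteq\Aff^1$ be the open set where all the factors $1-s+s/v_j$, $j\in I$, are non-zero.
It contains $0$ and $1$. For $s\in B$ the map $\psi_s$ is an automorphism, since the added
monomials involve only the coordinates indexed by $I$.

By equivariance, the comorphism of $(s,y)\mapsto\psi_s(y)$ maps $\KK[X]=\KK[\overline{X}]^H$
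to $\KK[B]\otimes\KK[X]$. This gives a morphism $B\times X\to X$, $(s,z)\mapsto\phi_s(z)$,
with $\phi_s\pi=\pi\psi_s$. Each $\phi_s$ is an automorphism, because $\psi_s^{-1}$ descends
to $X$ as well. Thus $\phi_0=\id_X$, $\phi_1\in\Aut(X)^0$ and $\phi_1(x)=\pi(e_A)$.
\end{proof}

\begin{remark}
Proposition~\ref{prconst} holds for every connected base. So Theorem~\ref{tmain} and its proof
remain valid if Definition~\ref{defaut} allows arbitrary irreducible varieties in place of
rational curves.
\end{remark}

\begin{remark}
The map $\psi_1$ first adds a monomial to each $y_j$ with $j\in J\setminus I$ and then rescales
the coordinates. Each addition lies in a one-parameter unipotent group that commutes with $H$
and is normalized by the diagonal torus. Hence the $\Aut(X)^0$-orbits are also the orbits of
the group generated by $T$ and the $T$-normalized one-parameter unipotent subgroups. This
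by-product of the proof in~\cite{AB} is the form of the theorem used in~\cite{CR}.
\end{remark}

\begin{example}
Let $X$ be the surface $ac=b^3$ in $\KK^3$. Here $\Cl(X)=\ZZ/3\ZZ$, the weights are $w_1=1$ and
$w_2=2$, and $\pi(y_1,y_2)=(y_1^3,y_1y_2,y_2^3)$. The point $x=(1,0,0)$ has the closed lift
$v=(1,0)$, so $I=\{1\}$, $A=\Cl(X)$ and $J=\{1,2\}$. The relation $w_2=2w_1$ gives
$\psi_s(y_1,y_2)=(y_1,y_2+sy_1^2)$, that is,
$$
\phi_s(a,b,c)=(a, \ b+sa, \ c+3sb^2+3s^2ab+s^3a^2).
$$
The automorphism $\phi_1$ sends $x$ to the base point $\pi(e_A)=(1,1,1)$ of the open stratum.
\end{example}

\end{document}
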